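\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
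\newtheorem{remark}{Remark}

\begin{document}

\title{Casimir operators and full Lorentzian holonomy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baum, L\"arz and Leistner showed that an indecomposable, non-irreducible restricted Lorentzian holonomy group differs from the full holonomy group only by block diagonal matrices. We give a one-page proof of this theorem from first principles. It replaces the classification of indecomposable subalgebras, and the ensuing distinction of four cases, by a comparison of the signs of the eigenvalues of one Casimir operator. With a second Casimir operator we also obtain their theorem on manifolds with a parallel spinor without using the classification of Lorentzian holonomy algebras, and we amend the table of groups in that theorem.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

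The purpose of this note is to give short proofs of the theorems of Baum, L\"arz and Leistner \cite{BLL} on disconnected Lorentzian holonomy groups. Let $(M,g)$ be a connected Lorentzian manifold of dimension $n+2>2$. Parallel transport around the loops at a point $p$ defines the \emph{full holonomy group} $H=\Hol_p(M,g)$, an immersed Lie subgroup of $\O(T_pM)\simeq\O(1,n+1)$. Its identity component $H^0$, which comes from the contractible loops, is the \emph{restricted holonomy group} \cite[Chap.~II]{KN}. A group acts \emph{indecomposably} if it preserves no non-degenerate subspace other than $0$ and the whole space.

Suppose that $H^0$ acts indecomposably but preserves a proper subspace $U\ne0$. Then it preserves the null line $L=U\cap U^\perp$. We call a basis $(\ell,e_1,\dots,e_n,\ell^*)$ \emph{adapted} if $\ell\in L$, the vector $\ell^*$ is null with $\la\ell,\ell^*\ra=1$, and the $e_i$ form an orthonormal basis of $\R^n:=\{\ell,\ell^*\}^\perp$. In such a basis the stabiliser of $L$ in $\O(1,n+1)$ is
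\[
(\R^*\times\O(n))\ltimes\R^n .
\]
Here $\R^*\times\O(n)$ consists of the matrices $\mathrm{diag}(a,A,a^{-1})$, that is, of the isometries that preserve both $L$ and $L^*:=\R\ell^*$. The main structure theorem for $H$ is the following.

\begin{theorem}[{\cite[Theorem 1]{BLL}}]\label{thm1}
Suppose that the restricted holonomy group $H^0$ of a Lorentzian manifold of dimension $n+2>2$ acts indecomposably but not irreducibly. Then
\begin{enumerate}
\item[1)] the same is true of the full holonomy group $H$, and
\item[2)] in every adapted basis, $H=\Gamma\cdot H^0$ with $\Gamma:=H\cap(\R^*\times\O(n))$.
\end{enumerate}
\end{theorem}

The proof in \cite{BLL} starts from the theorem of B\'erard-Bergery and Ikemakhen \cite{BI}, which divides the possible Lie algebras of $H^0$ into four types, and treats these types by matrix computations. All that is really needed is that $H^0$ is transitive on the null lines different from $L$. This transitivity is known. It is contained in the work of Di Scala and Olmos on homogeneous submanifolds of hyperbolic space \cite{DO}. Galaev \cite{G06} derived it from the structure theory of groups of Euclidean similarities and used it to recover the four types. Closest to our approach is that of Alekseevsky, Cort\'es and Leistner \cite[Theorem 5.4]{ACL}, who describe indecomposable algebras through the first cohomology of their reductive part; the conclusion $AT^\perp=0$ of our Lemma~\ref{casimir} appears there.

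Our contribution is a direct argument in place of this structure theory. We let the Lie algebra of $H^0$, modulo its translations, act on the part of $L^\perp$ annihilated by the translations. Its Casimir operator is non-negative on $L$ and non-positive modulo $L$, while indecomposability forces each of its eigenspaces to contain $L$. Transitivity follows at once. There is no splitting into centre and semisimple part, no fixed point theorem and no cohomology. Producing invariant subspaces from a Casimir operator is of course the classical device of Casimir and van der Waerden \cite{CW}. Section~\ref{sec-alg} contains the whole proof of Theorem~\ref{thm1} and does not depend on the later sections.

The remaining sections concern the second theorem of \cite{BLL}. As there, spin manifolds are time- and space-oriented, and $\Delta_n$ is the complex spinor module of $\Spin(n)$.

\begin{theorem}[{cf.\ \cite[Theorem 2]{BLL}}]\label{thm2}
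Let $(M,g)$ be a Lorentzian spin manifold of dimension $n+2>2$ carrying a non-zero parallel spinor. Suppose that
\begin{enumerate}
\item[(i)] $H^0$ acts indecomposably (it then fixes a null vector), and
\item[(ii)] $G^0:=\pr_{\O(n)}(H^0)$ is irreducible on $\R^n$.
\end{enumerate}
Then $H=G\ltimes\R^n$ with $G\subset\SO(n)$. The spin structure determines an isomorphic lift $\wt G\subset\Spin(n)$ of $G$, and the space of parallel spinors has the same dimension $N$ as the fixed space of $\wt G$ in $\Delta_n$. For $n=1$ the group $G$ is trivial and $N=1$. For $n\ge2$, $G$ and $N$ are as in Proposition~\ref{table}.
\end{theorem}

In \cite{BLL} the group $G^0$ is identified by Leistner's theorem that it is a Riemannian holonomy group \cite{L07}, whose proof is a long case-by-case analysis. A direct proof was asked for in \cite{L03}, and Galaev \cite{G13} gave one for semisimple, non-simple algebras. In Section~\ref{sec-weak} we give a short direct proof of the case that arises from a parallel spinor. Theorem~\ref{thm2} then rests only on Riemannian results about connected groups, which we state in Section~\ref{sec-spin}. The disconnected groups were studied by McInnes \cite{Mc} and Wang \cite{W95}. We derive their list again, because the table printed in \cite{BLL} needs two amendments (Remark~\ref{amend}).

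\section{The action on null lines}\label{sec-alg}

In this section $n\ge1$, and $H\subset\O(1,n+1)$ is any immersed Lie subgroup whose identity component $H^0$ acts indecomposably and preserves a null line $L$. In an adapted basis, an element $X$ of its Lie algebra $\h$ is a triple $(a,A,v)\in\R\times\so(n)\times\R^n$ acting by
\begin{equation}\label{action}
X\ell=a\ell,\qquad Xe=Ae+\la v,e\ra\ell\quad(e\in\R^n),\qquad X\ell^*=-v-a\ell^* .
\end{equation}
Put $T:=\{v\in\R^n\mid(0,0,v)\in\h\}$, and let $T^\perp$ be its orthogonal complement in $\R^n$.

\begin{lemma}\label{casimir}
If $T^\perp\neq0$, then $a=0$ and $AT^\perp=0$ for all $(a,A,v)\in\h$.
\end{lemma}

\begin{proof}
Let $\ft\simeq T$ be the kernel of the homomorphism $\h\to\R\oplus\so(n)$, $(a,A,v)\mapsto(a,A)$. Since $\ft$ is an ideal, the space
\[
W:=\{w\in L^\perp\mid\ft w=0\}=L\oplus T^\perp
\]
is $\h$-invariant, and so it is a module for $\h/\ft\subset\R\oplus\so(n)$. This Lie algebra carries the invariant positive definite scalar product $aa'-\tr(AA')$. Choose $X_i=(a_i,A_i,v_i)\in\h$ representing an orthonormal basis of $\h/\ft$. The Casimir operator
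\[
C:=\sum_iX_i^2\big|_W
\]
commutes with $\h$. On $L$ it is the scalar $c=\sum a_i^2\ge0$. On $W/L\simeq T^\perp$ it induces the symmetric operator $D=\sum A_i^2|_{T^\perp}$, for which $\la De,e\ra=-\sum|A_ie|^2\le0$.

Let $\mu$ be any eigenvalue of $D$; there is one, since $T^\perp\ne0$. Then $\ker(C-\mu)$ is a non-zero $H^0$-invariant subspace of $L^\perp$. By indecomposability it is degenerate, so it contains $L$. Hence $0\ge\mu=c\ge0$. Thus $c=0$ and $D=0$, which means that $a_i=0$ and $A_iT^\perp=0$ for all $i$.
\end{proof}

\begin{proposition}\label{transitive}
$H^0$ acts transitively on the set $\mathcal E$ of null lines different from $L$.
\end{proposition}

\begin{proof}
First, the projection $\h\to\R^n$, $(a,A,v)\mapsto v$, is onto. Otherwise there is a vector $e\ne0$ in $\R^n$ orthogonal to its image. Then $e\in T^\perp$, so Lemma~\ref{casimir} and \eqref{action} give $\h e=0$, and $\R e$ is a non-degenerate invariant line.

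The map $x\mapsto\R(\ell^*+x-\frac12|x|^2\ell)$ identifies $\R^n$ with $\mathcal E$ and $0$ with $L^*$. By \eqref{action}, the curve $\exp(tX)L^*$ has initial velocity $-v$. Hence the orbit of $L^*$ is open. Every line in $\mathcal E$ is the line $L^*$ of some adapted basis, so all orbits are open. As $\mathcal E$ is connected, there is only one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
1) We argue as in \cite{BLL}. The group $H$ is indecomposable because it contains $H^0$. Let $h\in H$. As $H^0$ is normal, it preserves the null line $hL$. If $hL\ne L$, then $L\oplus hL$ is a non-degenerate $H^0$-invariant plane, which is impossible in dimension $n+2>2$. So $H$ preserves $L$.

2) This is the Frattini argument. Given $h\in H$, Proposition~\ref{transitive} provides $q\in H^0$ with $qL^*=h^{-1}L^*$. Then $hq$ preserves $L$ and $L^*$. Therefore $hq\in\Gamma$ and $h\in\Gamma\cdot H^0$.
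\end{proof}

\begin{remark}
The finer description by types also follows. If $T=\R^n$, which covers the first three types of \cite{BI}, then $H=\Gamma\ltimes\R^n$. By Lemma~\ref{casimir} this happens whenever $H^0$ does not fix $\ell$. In that case $\Gamma\cap H^0$ projects onto $\R^+$, so in Theorem~\ref{thm1} one may replace $\Gamma$ by $\Gamma\cap(\{\pm1\}\times\O(n))$. If $T\ne\R^n$, then $a=0$ and the $T^\perp$-component of $v$ is a surjective linear function of $A$. It vanishes on commutators, because every $A$ has its image in $T$. This is the fourth type.
\end{remark}

\section{Trace-free weak curvature tensors}\label{sec-weak}

A subalgebra $\g\subset\so(n)$ is a \emph{Berger algebra} if it is spanned by the values of its algebraic curvature tensors, that is, of the linear maps $\Lambda^2\R^n\to\g$ satisfying the first Bianchi identity. A \emph{weak curvature tensor} \cite{L07,G15} is a linear map $P:\R^n\to\g$ with
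\begin{equation}\label{bianchi}
\la P(x)y,z\ra+\la P(y)z,x\ra+\la P(z)x,y\ra=0 .
\end{equation}
We write $P_i:=P(e_i)$ and call $P$ \emph{trace-free} if $\sum_iP_ie_i=0$.

The next statement is a special case of Leistner's theorem. The operator $\Omega$ in our proof is, up to normalisation, the conformal weight operator from the theory of Weitzenb\"ock formulas \cite{SW}, and the number $\tr Z^2$ is essentially the Dynkin index.

\begin{proposition}\label{berger}
If $\g\subset\so(n)$ is spanned by the values of its trace-free weak curvature tensors, then $\g$ is a Berger algebra.
\end{proposition}

\begin{proof}
We use the scalar product $(A,B)=-\frac12\tr(AB)$ on $\so(n)$ and put $(x\wedge y)z=\la x,z\ra y-\la y,z\ra x$, so that $(A,x\wedge y)=\la Ax,y\ra$. Every trace-free $P$ satisfies
\begin{equation}\label{eigen}
\sum_i[P_i,e_i\wedge x]=\sum_ie_i\wedge P_ix=P(x).
\end{equation}
The first equality uses $[A,x\wedge y]=Ax\wedge y+x\wedge Ay$ and $\sum P_ie_i=0$. The second is \eqref{bianchi}, since $\sum_i\la(e_i\wedge P_ix)y,z\ra=\la P(y)x,z\ra-\la P(z)x,y\ra$.

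The algebra $\g$ is the orthogonal sum of its centre and its simple ideals. Let $\fk\ne0$ be one of these summands and $(A_\alpha)$ an orthonormal basis of $\fk$. The orthogonal projection $\pi:\so(n)\to\fk$ commutes with $\ad\g$. By assumption there is a trace-free $P$ with $Q:=\sum e_i\otimes\pi P_i\ne0$. Consider
\[
\Omega:=-\sum_\alpha A_\alpha\otimes\ad A_\alpha\quad\text{on }\R^n\otimes\fk .
\]
As $\sum_\alpha\la A_\alpha e_i,e_j\ra A_\alpha=\pi(e_i\wedge e_j)$, equation \eqref{eigen} shows that the $e_j$-component of $\Omega Q$ is
\[
\sum_i[\pi P_i,\pi(e_i\wedge e_j)]=\pi\sum_i[P_i,e_i\wedge e_j]=\pi P_j .
\]
So $\Omega Q=Q$. In particular $\fk$ is not the centre, and hence it is simple.

Let $\theta$ be the highest root of $\fk_\C$, $Z$ its coroot and $Y$ a root vector for $\theta$. On the irreducible module $V_\nu$ of highest weight $\nu$, the Casimir element $-\sum A_\alpha^2$ acts by $c(\nu)=(\nu,\nu+2\rho)$, where $\rho$ is half the sum of the positive roots. Let $V_\lambda$ be a summand of $\C^n$. Every summand $V_\nu$ of $V_\lambda\otimes\fk_\C$ has $\nu\le\lambda+\theta$, and $\Omega$ acts on it by
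\[
\tfrac12\big(c(\nu)-c(\lambda)-c(\theta)\big)\ \le\ \tfrac12\big(c(\lambda+\theta)-c(\lambda)-c(\theta)\big)=(\lambda,\theta)=\frac{4\lambda(Z)}{\tr Z^2}.
\]
Here the trace is taken on $\C^n$, and the last equality holds because $Z$ has squared length $\frac12\tr Z^2$. Since $1$ is an eigenvalue of $\Omega$, the largest eigenvalue $r$ of $Z$ on $\C^n$ satisfies
\[
2r^2\le\tr Z^2\le4r .
\]
Decompose $\C^n$ under the subalgebra $\mathfrak{sl}_2(\C)$ belonging to $\theta$. Either $r=1$, and the non-trivial part consists of at most two copies of $\C^2$, or $r=2$, and it is one copy of $\C^3$. In both cases $Y$ has rank at most two.

The $2$-form $\omega=\la Y\cdot,\cdot\ra$ therefore satisfies $\omega\wedge\omega=0$. This is the Bianchi identity for $R(x,y):=\omega(x,y)Y$. The real and imaginary parts of $R$ are curvature tensors with values in $\fk$, and they are not both zero. The values of all such tensors span an ideal of $\fk$, which must then be $\fk$.
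\end{proof}

\section{Full holonomy groups in the presence of a parallel spinor}\label{sec-spin}

We use the following Riemannian results.
\begin{enumerate}
\item[(A)] An irreducible Berger algebra $\g\subset\so(n)$, $n\ge2$, is a Riemannian holonomy algebra (\cite{Be}; see \cite[Section 2.3]{G15}). If it annihilates a non-zero spinor, then the corresponding connected group is conjugate to $\SU(m)$ with $n=2m\ge6$, to $\Sp(k)$ with $n=4k$, to $\G_2$ with $n=7$, or to $\Spin(7)$ with $n=8$. The space $S\subset\Delta_n$ annihilated by $\g$ has dimension $2$, $k+1$, $1$ and $1$, respectively \cite{W89}.
\item[(B)] The normaliser of $\SU(m)$, $m\ge3$, in $\O(2m)$ is $\U(m)\rtimes\Z_2$, where $\Z_2$ is generated by complex conjugation. That of $\Sp(k)$ in $\SO(4k)$ is $\Sp(k)\cdot\Sp(1)$. The groups $\G_2\subset\SO(7)$ and $\Spin(7)\subset\SO(8)$ are their own normalisers (\cite[10.114]{Bes}, \cite{Mc}).
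\end{enumerate}
Recall also that $\Delta_{2m}=\Lambda^*\C^m$, and that the two lifts of $u\in\U(m)$ act on it as $\delta^{-1}\Lambda^*u$ with $\delta^2=\det u$. The next proof follows the method of McInnes and Wang, which is to inspect the normaliser.

\begin{proposition}[cf.\ \cite{Mc,W95}]\label{table}
Let $G\subset\SO(n)$ be an immersed Lie subgroup whose identity component $G^0$ is one of the groups in {\rm(A)}. Suppose that an isomorphic lift $\wt G\subset\Spin(n)$ has a fixed space of dimension $N>0$ in $\Delta_n$. Then, up to conjugation, $G$ occurs in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
$n$&$G$&conditions&$N$\\
\hline
$2m$&$\SU(m)$&&$2$\\
&$\SU(m)\rtimes\Z_2$&$4\mid m$&$1$\\
\hline
$4k$, $k$ odd&$\Sp(k)\times\Z_d$&$d$ odd, $1\le d\le k$&$2\lfloor\frac{k+d}{2d}\rfloor$\\
\hline
$4k$, $k$ even&$\Sp(k)\cdot F$&$F=\Z_{2d}$, $d\ge1$&$2\lfloor\frac k{2d}\rfloor+1$\quad$(*)$\\
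&&$F$ binary dihedral of order $4d$&$\lfloor\frac k{2d}\rfloor+\frac{1+(-1)^{k/2}}2$\quad$(*)$\\
&&$F$ binary polyhedral&see \eqref{count}\\
&&$F$ infinite, normalising $\U(1)$&$1$\\
\hline
$7$&$\G_2$&&$1$\\
\hline
$8$&$\Spin(7)$&&$1$\\
\hline
\end{tabular}
\end{center}
Here $F=G\cap\Sp(1)$, and the lift is described by a character $\chi:F\to\{\pm1\}$. For every finite $F$,
\begin{equation}\label{count}
N=\frac1{|F|}\sum_{f\in F}\chi(f)\,\tr\big(f|_{\Sym^k\C^2}\big),
\end{equation}
and the entries marked $(*)$ are the values for $\chi=1$.
\end{proposition}

\begin{proof}
The group $G$ normalises $G^0$, and the fixed space of $\wt G$ lies in $S$. So (A) and (B) settle the cases $\G_2$ and $\Spin(7)$.

Let $G^0=\SU(m)$, so that $S=\Lambda^0\oplus\Lambda^m$. A lift of $u\in\U(m)$ has the eigenvalues $\delta^{\mp1}$ on $S$, whence $G\cap\U(m)=\SU(m)$. If $G$ is larger, it is generated by $\SU(m)$ and $e^{it}\kappa$, where $\kappa$ is complex conjugation. After conjugating by a scalar we have $t=0$. Since $\det\kappa=1$, the number $m$ is even. The lifts of $\kappa$ are Clifford products of $m$ orthonormal vectors and have square $(-1)^{m/2}$, so $4\mid m$. As $\kappa$ reverses the complex structure, its lift interchanges $\Lambda^0$ and $\Lambda^m$. Thus $N=1$.

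Let $G^0=\Sp(k)$. Then $G=\Sp(k)\cdot F$ with $-1\in F$. The action of the simply connected group $\Sp(k)\times\Sp(1)$ lifts to a homomorphism $\iota$ into $\Spin(4k)$, and $\wt G$ consists of the elements $\chi(f)\iota(A,f)$ for a character $\chi:F\to\{\pm1\}$. The space $S$ is spanned by the powers of the complex symplectic form. On these, $\U(1)\subset\Sp(1)$ has the weights $-k,-k+2,\dots,k$, so $S\simeq\Sym^k\C^2$ under $\Sp(1)$. Hence
\[
N=\dim\{s\in\Sym^k\C^2\mid fs=\chi(f)s\text{ for all }f\in F\},
\]
which gives \eqref{count} and $\chi(-1)=(-1)^k$. The closure of $F$ preserves a line in $\Sym^k\C^2$, so it is a proper closed subgroup of $\Sp(1)$. Up to conjugation, $F$ is therefore cyclic, binary dihedral, binary polyhedral, or an infinite subgroup of the normaliser of $\U(1)$.

If $k$ is odd, then $\chi(-1)=-1$, so $F$ has no element of order four. This leaves only $F=\{\pm1\}\times\ker\chi\subset\U(1)$. The group $\ker\chi$ fixes a vector of some odd weight $j$ with $|j|\le k$, so it is $\Z_d$ with $d\mid j$. Then $N$ is the number of weights divisible by $d$.

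Let $k$ be even. The group $\Z_{2d}$ fixes the weight spaces whose weight is divisible by $2d$. The additional generator of the binary dihedral group interchanges opposite weight spaces and acts by $(-1)^{k/2}$ in weight zero. This gives the entries $(*)$. If $F$ is infinite, so is $\U(1)\cap\ker\chi$, which then fixes only the zero weight space. So $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The Dirac current of a non-zero parallel spinor is a non-zero parallel causal vector field (for Lorentzian spin geometry see \cite{Ba}). By (i) it is null. We take its value at $p$ as $\ell$, so that $H\subset\SO(n)\ltimes\R^n$. Let $\g$ be the Lie algebra of $G^0$. If $T^\perp\ne0$, then $\g$ annihilates $T^\perp$ by Lemma~\ref{casimir}, and (ii) forces $\g=0$. But then $\h=\ft$ annihilates $T^\perp$, contrary to (i). Hence $T=\R^n$ and $H=G\ltimes\R^n$, where $G=H\cap\SO(n)$ has identity component $G^0$.

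The holonomy group of the spin connection maps onto $H$. It fixes a non-zero spinor, so it does not contain $-1$, and the map is an isomorphism. Let $\wt G\subset\Spin(n)$ be the subgroup corresponding to $G$. An element $(0,0,v)\ne0$ of $\h$ acts on spinors as a non-zero multiple of the Clifford product $v\cdot\ell$, and multiplication by $v$ is invertible. So the spinors fixed by $\R^n$ form the kernel of $\ell$. In the standard model $\Delta_{1,n+1}=\Delta_n\otimes\C^2$, the group $\Spin(n)$ acts on the first factor, and $\ell$ acts on the second with rank one. Thus $\ker\ell\simeq\Delta_n$ as a $\Spin(n)$-module, and parallel spinors correspond to the spinors in $\Delta_n$ fixed by $\wt G$. This reduction is the one used in \cite{BLL}. It finishes the case $n=1$, and it shows that $\g$ annihilates some $\psi\in\Delta_n\setminus\{0\}$.

It remains to identify $\g$. By the Ambrose--Singer theorem \cite{AS}, $\h$ is spanned by the values of algebraic curvature tensors $R:\Lambda^2\R^{1,n+1}\to\h$. Since $\h\ell=0$, pair symmetry gives $R(\ell,\cdot)=0$. Hence $\g$ is spanned by the values of the maps
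\[
P:\R^n\to\g,\qquad\la P(x)y,z\ra=\la R(w,x)y,z\ra,\qquad w\in\R^{1,n+1}.
\]
They satisfy \eqref{bianchi} by the Bianchi identity for $R$. Moreover,
\[
0=\sum_ie_i\cdot(P_i\psi)=\frac14\sum_{i,j,l}\la P_ie_j,e_l\ra\,e_i\cdot e_j\cdot e_l\cdot\psi=-\frac12\Big(\sum_iP_ie_i\Big)\cdot\psi,
\]
because the terms with three distinct indices cancel by \eqref{bianchi}. So each $P$ is trace-free, and $\g$ is a Berger algebra by Proposition~\ref{berger}. Now (A) and Proposition~\ref{table} complete the proof.
\end{proof}

\begin{remark}\label{amend}
Proposition~\ref{table} differs in two respects from the table in \cite[Theorem 4]{BLL}.

First, for odd $k$ that table, like Table~1 of \cite{MS}, admits $\Sp(k)\times\Z_d$ only if $d\mid k+1$. In that case our formula gives the same value $N=(k+1)/d$. But divisibility does not follow from the hypotheses: the lift of $\Sp(3)\times\Z_3$ fixes the two weight spaces of weight $\pm3$. This group is a Riemannian holonomy group by the cone construction in \cite[Section 5]{MS}, which applies to every odd $d$. By the constructions in \cite[Sections 5 and 7]{BLL} it therefore occurs in Theorem~\ref{thm2}.

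Secondly, $N$ can depend on the lift, and thus on the spin structure. The two lifts of $\Sp(2)\cdot\Z_4$ have $N=1$ and $N=2$. The closed formulas given in \cite{BLL} for even $k$ and finite $F$ are those for $\chi=1$.
\end{remark}

\end{document}
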